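\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\newcommand\rr{\mathbb R}
\newcommand\cc{\mathbb C}
\newcommand\qq{\mathbb Q}
\newcommand\pp{\mathbb P}
\newcommand\mc\mathcal
\newcommand{\s}{\sigma}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\renewcommand{\deg}{\operatorname{\mathsf{deg}}}
\renewcommand{\dim}{\operatorname{\mathsf{dim}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\title[Sums of fourth powers on a real curve]{Sums of fourth powers in the function field of a real curve}
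\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
For a real function field in one variable $F/\rr$, we show that the fourth Pythagoras number of $F$ is equal to $4$. For $F=\rr(X)$ this number was known to lie between $3$ and $6$. We prove that a positive polynomial of degree $12$ with algebraically independent coefficients is never a sum of three fourth powers of real rational functions, and we derive the matching upper bound from Wu's approximation theorem. For an arbitrary even exponent, we characterise the corresponding Pythagoras number of $\rr(X)$ in terms of rationally connected varieties mapping to Fermat hypersurfaces.

\medskip

\noindent
\textit{Classification (MSC 2020):} 11E76, 11P05, 12D15, 14H05, 14M22, 14P05
\end{abstract}

\maketitle

\section{Introduction}

A field is called \textit{real} if $-1$ is not a sum of squares in it.
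Let $F$ be a real field and $d$ an even positive integer.
The \textit{$d$-th Pythagoras number of $F$}, denoted by $p_d(F)$, is the least $m$ such that every sum of $d$-th powers in $F$ is a sum of $m$ $d$-th powers, or $\infty$ if there is no such $m$.
We are concerned with the case where $F$ is a real function field in one variable over $\rr$, the basic example being $\rr(X)$.

For such a field, E.~Witt \cite{Witt} proved that every sum of squares is a sum of two squares.
The theory for higher exponents is due to E.~Becker, who described the sums of $d$-th powers in an arbitrary field by means of valuations \cite{Be79} and showed that $p_d$ is finite whenever $p_2$ is \cite{Be82}.
This left the problem of computing these numbers, of which the first case is $p_4(\rr(X))$.
Becker's estimate for this case was improved by Choi, Lam, Prestel and Reznick \cite{CLPR}, who obtained that
$$3\leq p_4(\rr(X))\leq 6\,.$$
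The upper bound $6$ was extended to function fields of curves by J.~Schmid \cite{Schmid}.
To our knowledge, the value of $p_4(\rr(X))$ has remained undetermined since then.

In this article we determine it.
Our main result, Theorem~\ref{T:main}, states that
$$p_4(F)=4$$
for every real function field in one variable $F/\rr$.
More generally we have $4\leq p_d(F)\leq d$ for all even $d\geq 4$.

The two inequalities are of a different nature.
The upper bound is a short deduction from a theorem in a recent preprint of P.~Wu \cite{Wu}, which establishes the tight approximation property of Benoist and Wittenberg \cite{BW} for all rationally connected varieties over $F$.
The lower bound, which is our main contribution, does not depend on that theorem.
For $F=\rr(X)$ it takes the following form: a positive polynomial of degree $12$ whose coefficients are algebraically independent over $\qq$ is not a sum of three fourth powers in $\rr(X)$.
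For fourth powers of polynomials this is clear, because three cubics have only $12$ coefficients.
The difficulty is to exclude denominators, whose degree is not bounded in advance.
\smallskip

We do not determine $p_d(F)$ for $d\geq 6$, and we do not treat real closed base fields other than $\rr$.
For $\rr(X)$, however, Theorem~\ref{T:criterion} turns the problem for any even exponent into a question about rationally connected varieties mapping to a Fermat hypersurface.
It shows at the same time that $p_d(\rr(X))$ is the number of terms needed for one generic positive polynomial of degree $d(d+1)$, and that $p_d(F)\leq p_d(\rr(X))$ for every real function field in one variable $F/\rr$.
\medskip

Our arguments start from the following translation.
Let $B$ be the smooth projective curve with function field $F$.
Writing an element $f$ as a sum of $m$ $d$-th powers amounts to mapping the cyclic cover $w^d=f$ of $B$ to the hypersurface $x_1^d+\dots+x_m^d=x_0^d$, compatibly with the action of the $d$-th roots of unity.
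If this can be done for a generic $f$, then these maps move in a family in which the branch divisor runs through a complete linear system.
In Section~4 we show that, for covers with many branch points, such a family cannot sweep out a variety with nef canonical bundle.
The estimate does not involve the degree of the maps, and this is how denominators are dealt with.
For $m=3$ and $d\geq 4$ it follows that all the maps have the same rational curve as their image.
The roots of unity fix two points on the normalisation of that curve.
Complex conjugation cannot exchange them, so they are real, whereas the hypersurface has no real fixed point.

The estimate in Section~4 is an equivariant form of the classical count of parameters by means of the normal sheaf of a map, as found in \cite{AC}.
The principle behind Theorem~\ref{T:criterion}, that solutions over very general curves have to come from a rationally connected subvariety, is due to Graber, Harris, Mazur and Starr \cite{GHMS}.

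\section{Preliminaries}

In this section we fix our terminology and state the results from the literature that we use.
\medskip

By a \textit{variety} we mean a geometrically integral quasi-projective scheme over a field of characteristic zero.
A smooth projective variety is called \textit{rationally connected} if it is so over an algebraic closure.
For a smooth variety $V$ we denote by $\T_V$ its tangent bundle and by $\omega_V$ its canonical bundle.
Resolutions of singularities are taken to be functorial, so that group actions lift to them; see \cite[Chapter~3]{Kol07}.
If $\mc Y\to T$ is a smooth projective family of curves over a smooth variety, then any rational map from $\mc Y$ to a projective variety becomes a morphism when $T$ is replaced by a suitable dense open subset.

\begin{thm}\label{T:RC}
Let $W$ be a smooth projective variety over $\cc$.
\begin{enumerate}[$(a)$]
\item If $\omega_W^{-1}$ is ample, then $W$ is rationally connected.
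\item There is a dominant rational map $W\dashrightarrow Q$ to a variety $Q$ which is not uniruled, restricting to a smooth proper morphism with rationally connected fibers between dense open subsets. It is unique up to birational equivalence.
\item If a general point of $W$ lies on a curve on which $\omega_W$ has negative degree, then $W$ is uniruled.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Theorem~V.2.13]{Kol96} for $(a)$, \cite[Section~IV.5]{Kol96} and \cite[Corollary~1.4]{GHS} for $(b)$, and \cite[Theorem~1]{MM} for $(c)$.
\end{proof}

The map in $(b)$ is the \textit{maximal rationally connected fibration of $W$}; its base may be a point.
We write $\s$ for complex conjugation on the complex points of any scheme over $\rr$.
The following statement is contained in \cite[Theorem~1]{Wu}.

\begin{thm}[Wu]\label{T:Wu}
Let $B$ be a smooth projective connected curve over $\rr$.
Let $\mc V\to B$ be a proper flat morphism such that $\mc V$ is regular and the generic fiber is smooth, projective and rationally connected.
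Assume that $\mc V(\cc)\to B(\cc)$ has a holomorphic section commuting with $\s$ over some $\s$-stable open neighbourhood of $B(\rr)$.
Then $\mc V\to B$ has an algebraic section defined over $\rr$.
\end{thm}

From now on we fix an even integer $d\geq 2$.
We denote by $\mu$ the group scheme of $d$-th roots of unity over $\rr$, and we set $G=\mu(\cc)$.
A \textit{$\mu$-variety} is a variety $V$ over $\rr$ with an action of $\mu$.
Such an action is the same as an action of $G$ on $V_\cc$ satisfying
$$\s(\zeta x)=\overline{\zeta}\,\s(x)\quad\mbox{ for all }\zeta\in G\mbox{ and }x\in V(\cc)\,.$$
In particular, the element $-1\in G$ acts on $V(\rr)$.

For $m\geq 2$ let $Z_m\subseteq \pp^m_\rr$ be the Fermat hypersurface
$$x_1^d+\dots+x_m^d=x_0^d\,.$$
It is smooth, with canonical bundle $\mc O(d-m-1)$.
We view it as a $\mu$-variety by letting $\zeta\in G$ multiply the coordinate $x_0$ by $\zeta$.

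\begin{lem}\label{L:Fermat}
The space $Z_m(\rr)$ is connected, and each of its points has trivial stabiliser in $G$.
\end{lem}
\begin{proof}
At a real point we have $x_0\neq 0$, and also $x_i\neq 0$ for some $i\geq 1$. Hence the stabiliser is trivial.
Setting $x_0=1$ identifies $Z_m(\rr)$ with the unit sphere of a norm on $\rr^m$.
\end{proof}

\begin{lem}\label{L:no-line}
Assume that $d\geq 4$. Then there is no equivariant morphism $\pp^1_\rr\to Z_m$, for any action of $\mu$ on $\pp^1_\rr$.
\end{lem}
\begin{proof}
Suppose that there is such a morphism.
By Lemma~\ref{L:Fermat}, the cyclic group $G$ then acts faithfully on $\pp^1(\cc)$.
Hence it has exactly two fixed points $P$ and $P'$, and there is an integer $j$ coprime to $d$ such that every $\zeta\in G$ acts by $\zeta^j$ on the tangent line at $P$ and by $\zeta^{-j}$ on the tangent line at $P'$.

As transformations of $\pp^1(\cc)$ we have $\zeta=\s\circ\overline{\zeta}\circ\s$.
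Thus $\s(P)$ is fixed by $G$, and since $\s$ is antiholomorphic, $\zeta$ acts on the tangent line at $\s(P)$ by the conjugate of $\overline{\zeta}{}^{\,j}$, which is $\zeta^j$.
As $d\geq 4$, we have $j\not\equiv -j\bmod d$, whereby $\s(P)=P$.
The image of $P$ is now a real point of $Z_m$ fixed by $G$, in contradiction to Lemma~\ref{L:Fermat}.
\end{proof}

\section{Rational points on a twisted variety}

Let $F/\rr$ be a real function field in one variable.
Then $F$ is the function field of a smooth projective geometrically connected curve $B$ over $\rr$ with $B(\rr)\neq\emptyset$.
We call $f\in F^\times$ \textit{admissible} if $f$ takes no negative value on $B(\rr)$ and its order at every point of $B(\rr)$ is divisible by $d$.
Every nonzero sum of $d$-th powers is admissible, because the leading terms of the summands at a real point cannot cancel.

For $f\in F^\times$ we set $E_f=F[w]/(w^d-f)$.
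Then $\Spec(E_f)$ is a $\mu$-torsor over $F$, on which $\zeta\in G$ multiplies the coordinate $w$ by $\zeta$.
For a $\mu$-variety $V$ we consider the quotient by the diagonal action
$$V^f=(V\times_\rr\Spec(E_f))/\mu\,.$$
This is a variety over $F$ which becomes isomorphic to $V$ over an algebraic closure of $F$, and the construction is functorial for equivariant morphisms.

\begin{lem}\label{L:twist}
An element $f\in F^\times$ is a sum of $m$ $d$-th powers in $F$ if and only if $Z_m^f(F)\neq\emptyset$.
\end{lem}
\begin{proof}
The map $((x_0:\dots:x_m),w)\mapsto (x_0/w:x_1:\dots:x_m)$ identifies $Z_m^f$ with the hypersurface $y_1^d+\dots+y_m^d=fy_0^d$ in $\pp^m_F$.
Since $F$ is real, we have $y_0\neq 0$ at every $F$-rational point.
\end{proof}

\begin{prop}\label{P:point}
Let $V$ be a smooth projective rationally connected $\mu$-variety such that $V(\rr)$ has a connected component stable under $-1\in G$.
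Then $V^f(F)\neq\emptyset$ for every admissible $f\in F^\times$.
\end{prop}
\begin{proof}
Let $B^\circ$ be obtained from $B$ by removing the closed points where the order of $f$ is not divisible by $d$. Note that $B^\circ(\rr)=B(\rr)$.
The normalisation $Y^\circ$ of $B^\circ$ in $E_f$ is a $\mu$-torsor over $B^\circ$.
Hence $(V\times Y^\circ)/\mu\to B^\circ$ is smooth and projective with generic fiber $V^f$.
By resolution of singularities it extends to a flat projective morphism $p:\mc V\to B$ with $\mc V$ regular.

Given $P\in B(\rr)$, we can write $f=uh^d$ with $u,h\in F^\times$ such that $u$ is regular and positive at $P$.
Therefore $Y^\circ(\rr)\to B(\rr)$ is a double cover, with deck transformation $-1$.
It follows that $\mc V(\rr)\to B(\rr)$ is a real-analytic fiber bundle with fiber $V(\rr)$ and transition maps in $\{\pm 1\}$.
The given component of $V(\rr)$ thus defines an open and closed subbundle $M\to B(\rr)$ with connected fibers.
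As $B(\rr)$ is a disjoint union of circles, this subbundle has a $C^\infty$-section.

We next make the section real-analytic.
The compact real-analytic manifolds $B(\rr)$ and $M$ lie in real projective spaces, so they embed into euclidean spaces, and there $M$ is a real-analytic retract of a tubular neighbourhood.
We approximate the section in the $C^1$-topology by a polynomial map and compose with the retraction.
This yields a real-analytic map $\alpha:B(\rr)\to M$ such that $p\circ\alpha$ is $C^1$-close to the identity, and hence a real-analytic diffeomorphism.
Then $\alpha\circ(p\circ\alpha)^{-1}$ is a real-analytic section.

This section extends to a holomorphic map $\Omega\to\mc V(\cc)$ on an open neighbourhood $\Omega$ of $B(\rr)$ in $B(\cc)$.
We may assume that $\Omega$ is $\s$-stable and that each of its components meets $B(\rr)$.
By the identity theorem, the extension is a section and commutes with $\s$.
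Now Theorem~\ref{T:Wu} provides an algebraic section of $p$, that is, a point of $V^f(F)$.
\end{proof}

\begin{cor}\label{C:upper}
Every admissible element of $F^\times$ is a sum of $d$ $d$-th powers. In particular $p_d(F)\leq d$.
\end{cor}
\begin{proof}
The canonical bundle of $Z_d$ is $\mc O(-1)$, so $Z_d$ is rationally connected by Theorem~\ref{T:RC}$(a)$.
By Lemma~\ref{L:Fermat}, $Z_d(\rr)$ is connected.
We conclude by Proposition~\ref{P:point} and Lemma~\ref{L:twist}.
\end{proof}

\begin{rem}\label{R:Becker}
Theorem~\ref{T:Wu} is not needed to see that an admissible element is a sum of some number of $d$-th powers.
By \cite{Be79}, a nonzero element of a real field is a sum of $d$-th powers if and only if it is a sum of squares and its value under every valuation with real residue field is divisible by $d$.
The nontrivial valuations of this kind on $F$ are given by the points of $B(\rr)$, and a function taking no negative value on $B(\rr)$ is a sum of squares by \cite{Witt}.
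\end{rem}

\section{Counting deformations of a cyclic cover}

In this section all varieties are over $\cc$.
Let $B$ be a smooth projective curve of genus $b$ and let $L$ be a line bundle on $B$ of degree $e\geq 2b+1$. Thus $L$ is very ample.
Let $A\subseteq H^0(B,L^{d})$ be the set of sections having $de$ distinct zeros, which is open and nonempty by Bertini's theorem.

Consider a smooth variety $T$ with a morphism $T\to A$, $\tau\mapsto f_\tau$.
Identifying $L$ with its total space, we set
$$\mc Y_T=\{(\tau,w)\in T\times L\mid w^d=f_\tau\}\,.$$
The group $G$ acts on $\mc Y_T$ by multiplying $w$, and the quotient is $T\times B$.
The branch divisor $\mc D\subseteq T\times B$ is \'etale of degree $de$ over $T$.
Near a point of $\mc D$ we can complete analytic coordinates $t_1,\dots,t_n$ on $T$ to coordinates $t_1,\dots,t_n,z$ on $T\times B$ in which the cover is given by $w^d=z$.
Hence $\mc Y_T\to T$ is a smooth projective family of curves.
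Its fibers $Y_\tau$ are connected, because $Y_\tau\to B$ is totally ramified over the zeros of $f_\tau$.

Let $Y$ be one of these fibers and $\pi:Y\to B$ the projection.
For a $G$-equivariant coherent sheaf $\mc F$ on $Y$ we set $\mc F^\natural=(\pi_*\mc F)^G$.
The functor $\mc F\mapsto\mc F^\natural$ is exact and preserves ranks.

\begin{lem}\label{L:degree}
Let $Q$ be a smooth variety with a nontrivial action of $G$ and let $\varphi:Y\to Q$ be an equivariant morphism with $\deg(\varphi^*\omega_Q)\geq 0$.
Then the vector bundle $(\varphi^*\T_Q)^\natural$ has degree at most $-e$.
\end{lem}
\begin{proof}
Set $\mc E=(\varphi^*\T_Q)^\natural$.
By Galois descent, the natural map $\pi^*\mc E\to\varphi^*\T_Q$ is an isomorphism outside the $de$ ramification points of $\pi$.
Let $y$ be one of these points.
Then $\varphi(y)$ is fixed by $G$, and the fiber of $\pi^*\mc E$ at $y$ is mapped to $G$-invariant tangent vectors at $\varphi(y)$.
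The action of $G$ is linearisable near $\varphi(y)$ and nontrivial on the connected variety $Q$, so the invariant vectors form a proper subspace.
Hence the determinant of $\pi^*\mc E\to\varphi^*\T_Q$ vanishes at $y$.
We obtain that $d\cdot\deg(\mc E)\leq \deg(\varphi^*\T_Q)-de\leq -de$.
\end{proof}

\begin{lem}\label{L:sections}
Let $\mc N$ be a coherent sheaf of rank $r$ on $B$ whose generic stalk is generated by global sections.
Then $h^0(B,\mc N)\leq \deg(\mc N)+r$.
\end{lem}
\begin{proof}
We choose $r$ global sections which form a basis of the generic stalk.
They define an injection $\mc O_B^r\to\mc N$ whose cokernel is a torsion sheaf of length $\deg(\mc N)$.
\end{proof}

\begin{thm}\label{T:count}
Assume that $T\to A$ is dominant.
Let $Q$ be a smooth projective variety with a nontrivial action of $G$, and let $\Phi:\mc Y_T\to Q$ be a dominant equivariant morphism such that $\Phi^*\omega_Q$ has nonnegative degree on the fibers $Y_\tau$.
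Then
$$e\leq \dim(Q)+3b\,.$$
\end{thm}
\begin{proof}
We fix a general point $\tau\in T$ and denote by $\Theta$ the tangent space of $T$ at $\tau$.
Set $Y=Y_\tau$ and $\varphi=\Phi|_Y$, and let $\Delta$ be the divisor of $f_\tau$.
By generic smoothness, the differential of $\Phi$ is surjective at a general point of $Y$.
Furthermore $\varphi$ is not constant. Indeed, otherwise the general fiber of $\mc Y_T\to T$ would be mapped to a fixed point, and $G$ would act trivially on $Q$.

A tangent vector $\xi\in\Theta$ has a unique lift to a tangent vector of $\mc D$ at each point of $\{\tau\}\times\Delta$.
Projecting these lifts to $B$ defines a linear map
$$\delta:\Theta\to H^0(\Delta,\T_B|_\Delta)\,.$$
This is the differential of the morphism from $T$ to the $de$-th symmetric power of $B$ given by the branch divisor.
The image of that morphism is dense in the linear system $|L^d|$, which has dimension $de-b$.
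Since $\tau$ is general, $\delta$ has rank $de-b$.

Set $\mc A=(\T_{\mc Y_T}|_Y)^\natural$.
In the above coordinates near a branch point, $\mc A$ is generated by $\partial/\partial t_1,\dots,\partial/\partial t_n$ and $w\,\partial/\partial w=d\cdot z\,\partial/\partial z$.
Hence $\mc A$ is the subsheaf of $(\Theta\otimes\mc O_B)\oplus \T_B$ consisting of the vector fields which are tangent to $\mc D$ at the points of $\Delta$.
In the same way we see that $\T_Y^\natural=\T_B(-\Delta)$.
With $\mc E=(\varphi^*\T_Q)^\natural$, the differential of $\Phi$ gives a commutative diagram
$$\xymatrix{
0\ar[r] & \T_B(-\Delta)\ar[r]\ar@{=}[d] & \mc A\ar[r]\ar[d] & \Theta\otimes\mc O_B\ar[r]\ar[d] & 0\\
0\ar[r] & \T_B(-\Delta)\ar[r] & \mc E\ar[r] & \mc N\ar[r] & 0
}$$
with exact rows. Here $\T_B(-\Delta)\to\mc E$ is injective because $\varphi$ is not constant, and $\mc N$ is defined as its cokernel.
The sheaf $\mc N$ has rank $\dim(Q)-1$ and may have torsion.

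Let $\nu:\Theta\to H^0(B,\mc N)$ be the induced map, and consider $\xi\in\Theta$ with $\nu(\xi)=0$.
By the diagram, $\xi$ has trivial image in $H^1(B,\T_B(-\Delta))$.
Hence it lifts to a global section $(\xi,\eta)$ of $\mc A$, where $\eta\in H^0(B,\T_B)$, and tangency to $\mc D$ means that $\delta(\xi)=\eta|_\Delta$.
Thus $\delta$ maps the kernel of $\nu$ to a space of dimension at most $h^0(B,\T_B)\leq 3$.
This shows that
\begin{equation}\label{E:lower}
de-b\,\leq\, h^0(B,\mc N)+3\,.
\end{equation}

On the other hand, $\mc A\to\mc E$ is generically surjective, so the image of $\nu$ generates the generic stalk of $\mc N$.
By Lemma~\ref{L:degree} we have
$$\deg(\mc N)=\deg(\mc E)+de+2b-2\leq de-e+2b-2\,.$$
Hence Lemma~\ref{L:sections} yields that
\begin{equation}\label{E:upper}
h^0(B,\mc N)\,\leq\, de-e+2b-3+\dim(Q)\,.
\end{equation}
The statement follows by combining \eqref{E:lower} and \eqref{E:upper}.
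\end{proof}

\section{The Pythagoras number}

We return to a real function field in one variable $F/\rr$ and its smooth projective curve $B$, of genus $b$.
Let $L$ be a line bundle on $B$ of degree $e\geq 2b+1$ and $s$ a nonzero rational section of $L$.
We fix a countable real closed subfield $k\subseteq\rr$ together with models of $B$ and $L$ over $k$.
The definitions of $A$ and $\mc Y_T$ from the previous section make sense over $k$ and over $\rr$, with $\mu$ acting in place of $G$.

We call a section $f\in H^0(B,L^d)$ \textit{positive} if its value at every point of $B(\rr)$ is the $d$-th power of a nonzero real vector in the fiber of $L$.
In this case $f/s^d\in F^\times$ is admissible.
We call $f$ \textit{generic} if its coordinates in a basis defined over $k$ are algebraically independent over $k$.
The positive sections form an open subset of the real vector space $H^0(B,L^d)$.
This subset contains the sum of the $d$-th powers of a basis of $H^0(B,L)$, so it is nonempty.
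As $k$ is countable, there exist sections which are both positive and generic.

\begin{lem}\label{L:family}
Let $m\geq 2$ and let $f\in H^0(B,L^d)$ be positive and generic.
Assume that $f/s^d$ is a sum of $m$ $d$-th powers in $F$.
Then there exist a smooth variety $T$ over $\rr$, a dominant morphism $T\to A$ and an equivariant morphism $\Phi:\mc Y_T\to Z_m$ over $\rr$ such that the set
$$T^+=\{\tau\in T(\rr)\mid f_\tau\mbox{ is positive}\}$$
is Zariski dense in $T$.
\end{lem}
\begin{proof}
By the hypothesis, $f$ is a sum of $m$ $d$-th powers of rational sections of $L$.
Since $L$ is ample, we can clear denominators. For some $n\geq 1$ we obtain a nonzero $a_0\in H^0(B,L^n)$ and $a_1,\dots,a_m\in H^0(B,L^{n+1})$ such that
$$a_1^d+\dots+a_m^d=fa_0^d\,.$$
Let $R\subseteq\rr$ be the $k$-algebra generated by the coordinates of $f,a_0,\dots,a_m$ in bases defined over $k$.
As $k$ is algebraically closed in $\rr$, the $k$-scheme $\Spec(R)$ is geometrically integral.
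Over the field of fractions of $R$, the formula
$$w\mapsto (a_0w:a_1:\dots:a_m)$$
defines an equivariant rational map, and hence a morphism, from the smooth projective curve $w^d=f$ to $Z_m$.
After inverting a nonzero element of $R$, we may assume that $\Spec(R)$ is smooth over $k$, that $f$ defines a morphism from $\Spec(R)$ to $A$, and that the morphism to $Z_m$ extends over $\Spec(R)$.

Set $T=\Spec(R\otimes_k\rr)$.
The morphism $T\to A$ is dominant because $f$ is generic.
The inclusion $R\subseteq\rr$ defines a point of $T^+$.
Thus $T^+$ is a nonempty open subset of the real locus of a smooth variety, whereby it is Zariski dense.
\end{proof}

\begin{prop}\label{P:three}
Assume that $d\geq 4$ and $e\geq 3b+3$.
Let $f\in H^0(B,L^d)$ be positive and generic.
Then $f/s^d$ is not a sum of three $d$-th powers in $F$.
\end{prop}
\begin{proof}
Suppose the contrary, and let $\Phi:\mc Y_T\to Z_3$ be given by Lemma~\ref{L:family}.
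Let $Q$ be the normalisation of the closure of the image of $\Phi$.
Then $Q$ is a projective $\mu$-variety, and $\Phi$ lifts to a dominant equivariant morphism $\mc Y_T\to Q$.
Since $T^+$ and $B(\rr)$ are nonempty, $\mc Y_T$ has a real point, and therefore so does $Q$.
By Lemma~\ref{L:Fermat}, this point of $Q$ has trivial stabiliser.
In particular $G$ acts nontrivially on $Q_\cc$ and $Q$ is not a point.
Hence either $Q=Z_3$ or $Q$ is a smooth projective curve.

If $Q=Z_3$, then $\omega_Q=\mc O(d-4)$ is nef.
If $Q$ is a curve, then it is not isomorphic to $\pp^1_\rr$, by Lemma~\ref{L:no-line}.
As it has a real point, its genus is then positive, so $\omega_Q$ is nef in this case too.
Now Theorem~\ref{T:count} yields that $e\leq 3b+2$, which contradicts the hypothesis.
\end{proof}

\begin{thm}\label{T:main}
Let $F/\rr$ be a real function field in one variable.
Then $4\leq p_d(F)\leq d$ for every even integer $d\geq 4$.
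In particular
$$p_4(F)=4\,.$$
\end{thm}
\begin{proof}
The upper bound is Corollary~\ref{C:upper}.
For the lower bound we choose $L$ of degree at least $3b+3$ and a positive generic section $f$ of $L^d$.
The element $f/s^d$ is admissible, so it is a sum of $d$-th powers by Remark~\ref{R:Becker}.
By Proposition~\ref{P:three} it is not a sum of three $d$-th powers.
\end{proof}

For $F=\rr(X)$ we take $L=\mc O(e)$, and we let $k$ be the field of real algebraic numbers.
The positive generic sections of $L^d$ then correspond to the polynomials of degree $de$ which are strictly positive on $\rr$ and whose $de+1$ coefficients are algebraically independent over $\qq$.
We refer to them as \textit{positive generic polynomials}.

\begin{ex}
By Corollary~\ref{C:upper} and Proposition~\ref{P:three}, every positive generic polynomial of degree $12$ is a sum of four but not of three fourth powers in $\rr(X)$.
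Here $12$ cannot be replaced by $8$.
Indeed, consider the map $(q_1,q_2,q_3)\mapsto q_1^4+q_2^4+q_3^4$ on triples of real polynomials of degree at most $2$.
Its differential at $(1,X,X^2)$ sends $(h_1,h_2,h_3)$ to $4(h_1+X^3h_2+X^6h_3)$, so it is bijective onto the polynomials of degree at most $8$.
Hence every polynomial of degree $8$ close to $1+X^4+X^8$ is a sum of three fourth powers.
\end{ex}

With more than three terms, the variety swept out by the cyclic covers can be uniruled of dimension greater than one.
The same argument then leads to a criterion.

\begin{thm}\label{T:criterion}
Let $m\geq 2$ and let $e\geq m$ be an odd integer. The following are equivalent:
\begin{enumerate}[$(i)$]
\item $p_d(F)\leq m$ for every real function field in one variable $F/\rr$.
\item $p_d(\rr(X))\leq m$.
\item Some positive generic polynomial of degree $de$ is a sum of $m$ $d$-th powers in $\rr(X)$.
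\item There is an equivariant morphism $V\to Z_m$ from a smooth projective rationally connected $\mu$-variety $V$ such that $V(\rr)$ has a connected component stable under $-1\in G$.
\end{enumerate}
\end{thm}
\begin{proof}
It is trivial that $(i)$ implies $(ii)$. By Remark~\ref{R:Becker}, $(ii)$ implies $(iii)$.
By Proposition~\ref{P:point} and Lemma~\ref{L:twist}, $(iv)$ implies $(i)$.

Assume now that $(iii)$ holds.
We apply Lemma~\ref{L:family} with $B=\pp^1_\rr$ and $L=\mc O(e)$.
Let $W$ be an equivariant resolution of the closure of the image of $\mc Y_T\to Z_m$.
Thus $W$ is a smooth projective $\mu$-variety of dimension at most $m-1$.
After shrinking $T$ we have a dominant equivariant morphism $\Phi:\mc Y_T\to W$.

Let $\psi:W_\cc\dashrightarrow Q$ be the maximal rationally connected fibration.
By its uniqueness, the subfield $\cc(Q)$ of $\cc(W)$ is stable under the finite group $\Gamma$ generated by $G$ and $\s$.
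In particular $\Gamma$ permutes the general fibers of $\psi$.
We may choose $Q$ smooth and projective and such that $G$ acts on it by automorphisms.
Over a dense open subset of $T_\cc$, the composition $\psi\circ\Phi$ is a dominant $G$-equivariant morphism.
Since $Q$ is not uniruled, Theorem~\ref{T:RC}$(c)$ shows that the pullback of $\omega_Q$ has nonnegative degree on the fibers $Y_\tau$.
As $e\geq m>\dim(Q)$ and $b=0$, it follows by Theorem~\ref{T:count} that $G$ acts trivially on $Q$.
Hence the maps $Y_\tau\to Q$ factor through $Y_\tau/G=\pp^1_\cc$.
Using again that $Q$ is not uniruled, we conclude that they are constant for general $\tau$.

Since $T^+$ is Zariski dense, we can therefore choose $\tau\in T^+$ such that $\Phi(Y_\tau)$ lies in a general fiber of $\psi$.
This fiber is smooth, projective and rationally connected.
It is stable under $\Gamma$, because it contains the $\Gamma$-stable set $\Phi(Y_\tau(\cc))$.
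Hence it is the complexification of a $\mu$-subvariety $V$ of $W$, and we have equivariant morphisms $Y_\tau\to V\to Z_m$ over $\rr$.

Finally, as $e$ is odd, the real locus of $L$ is a M\"obius band over $\pp^1(\rr)$.
Since $f_\tau$ is positive, $Y_\tau(\rr)$ meets each of its fibers in two opposite nonzero vectors.
Hence $Y_\tau(\rr)$ is connected, and the component of $V(\rr)$ containing its image is stable under $-1$.
This shows $(iv)$.
\end{proof}

\begin{cor}
The least number of terms in a representation of a positive generic polynomial of degree $d(d+1)$ as a sum of $d$-th powers in $\rr(X)$ is equal to $p_d(\rr(X))$.
Moreover, $p_d(F)\leq p_d(\rr(X))$ for every real function field in one variable $F/\rr$.
\end{cor}
\begin{proof}
Let $m$ be this least number, so that $m\leq p_d(\rr(X))$.
We have $m\geq 2$ because a generic polynomial is square-free, and $m\leq d$ by Corollary~\ref{C:upper}.
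Both statements now follow from Theorem~\ref{T:criterion} with $e=d+1$.
\end{proof}

\end{document}
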